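\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\AI}{\operatorname{AI}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ee}{\mathbf e}

\title{Bent Functions of Linear Size with\\ Nearly Optimal Algebraic Immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recently proved Tu--Deng conjecture supplies bent functions in $n$ variables
with the largest possible algebraic immunity, $n/2$. These functions are defined
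by a discrete logarithm in a field of order $2^{n/2}$, and no circuits of
polynomial size are known for them. For bent functions with small circuits, the
best immunity proved so far is about $n/4$. We close this gap asymptotically.
We construct bent functions with immunity $(1/2-\varepsilon)n$ and linear size,
with immunity $n/2-O(\sqrt n)$ and quasi-linear size, and with immunity
$n/2-\varepsilon\sqrt n$ and polynomial size. The main tool is a weight
inequality of Tu--Deng type which holds on every coset of one very small cyclic
group. We also show that almost all power functions, and almost all bent
monomials $\Tr((x/y)^t)$, have asymptotically optimal immunity.
\end{abstract}

\section{The evaluation problem and its history}\label{sec:intro}
For a Boolean function $f$ in $n$ variables, the \emph{algebraic immunity}
$\AI(f)$ is the least degree of a nonzero function which vanishes on $f^{-1}(0)$
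or on $f^{-1}(1)$. It never exceeds $\lceil n/2\rceil$. The Walsh transform of
$f$ is $W_f(\xi)=\sum_x(-1)^{f(x)+\xi\cdot x}$, and the \emph{nonlinearity} of $f$
is $2^{n-1}-\frac12\max|W_f|$. The function is \emph{bent} if $|W_f|=2^{n/2}$
everywhere, in which case its nonlinearity is as large as possible. The
\emph{size} of a circuit is its number of two-input gates. A filter function for
a stream cipher needs high immunity, high nonlinearity and a small circuit. This
leads to the following question.

\begin{problem}[Evaluation problem]\label{prob}
How large can the algebraic immunity of a bent function be, if the function must
have a circuit of linear, or of polynomial, size?
\end{problem}

Carlet and Feng \cite{CF} obtained optimal immunity and good nonlinearity from
the indicator of a geometric progression in a finite field. Tu and Deng
\cite{TD} applied such an indicator to the quotient $x/y$, with
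$x,y\in\F_{2^k}$, which gives a bent function in Dillon's class \cite{Dillon}.
Write $\wt$ for the binary weight. They showed that the immunity is $k$ provided
that, for $1\le t<2^k-1$,
\begin{equation}\label{TD}
 \#\{(a,b):0\le a,b<2^k-1,\ a+b\equiv t\!\!\pmod{2^k-1},\
 \wt(a)+\wt(b)<k\}\le2^{k-1}.
\end{equation}
Their conjecture \eqref{TD} was proved in 2026 by Liu, Luo and Xie \cite{LLX} and
by Cusick \cite{Cusick}. For the equality cases see \cite{Cheng}.

These theorems leave Problem~\ref{prob} open. The functions of \cite{CF,TD}, like
the later ones of Tang, Carlet and Tang \cite{TCT}, test the position of a
discrete logarithm in a field of exponential size. The best proved running time
for that task is quasi-polynomial \cite{KW}.

Carlet and Sarkar \cite{CS} identified the lack of functions which are both
strong and cheap as the reason why the nonlinear filter model fell out of use.
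They combined the Maiorana--McFarland construction with the majority function and
obtained bent functions of linear size with immunity at least about $n/4$.
Sarkar \cite{Sarkar} developed further trade-offs in this direction. We know of no better
bound for any bent function of polynomial size. The Maiorana--McFarland class
cannot give more than $n/4+o(n)$ (Remark~\ref{rem:MM}).

Our main result (Theorem~\ref{thm:main}) is that the answer to
Problem~\ref{prob} is asymptotically $n/2$. For each fixed $\varepsilon>0$ and all
large even $n$, it gives the last three rows of the following table.
\begin{center}
\begin{tabular}{lll}
\toprule
bent function & proved immunity & circuit size\\
\midrule
Tu--Deng \cite{TD,LLX,Cusick} & $n/2$ & $n^{O(\log n)}$\\
Carlet--Sarkar \cite{CS} & about $n/4$ & $O(n)$\\
Theorem~\ref{thm:main}(a) & $(1/2-\varepsilon)n$ & $O(n)$\\
Theorem~\ref{thm:main}(b) & $n/2-O(\sqrt n)$ & $n(\log n)^{O(1)}$\\
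Theorem~\ref{thm:main}(c) & $n/2-\varepsilon\sqrt n$ & $n^{O(1)}$\\
\bottomrule
\end{tabular}
\end{center}
There are about $2^{0.81n}$ monomials of degree at most $n/4$, whereas a positive
proportion of all $2^n$ monomials have degree below the bound in (b).
Corollary~\ref{cor:balanced} gives balanced versions of the three families, which
correspond to the second class of functions in \cite{TD}.

We do not reach the exact value $n/2$ in polynomial size, and that question
remains open. The results are asymptotic, and the constants in (a) are large.
Like all bent functions, ours have degree at most $n/2$, so they share the
limitation with respect to fast algebraic attacks described in \cite{Weak}.

The idea is to replace one large discrete logarithm by a weighted sum of many
small ones. The Vandermonde argument of \cite{CF,TD} still applies. However, it
now requires a bound like \eqref{TD} on each of exponentially many progressions
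whose length is only polynomial in $n$, or even constant. We show that a single
choice of multipliers works for all of these progressions.

Section~\ref{sec:vandermonde} defines the progressions and gives the Vandermonde
argument. Sections~\ref{sec:second} and~\ref{sec:median} prove two weight
inequalities. Section~\ref{sec:bent} constructs the bent functions,
Section~\ref{sec:immunity} relates their immunity to the progressions, and
Section~\ref{sec:deduction} deduces the main theorem. Section~\ref{sec:monomials}
treats power functions by a different argument. Throughout, $C$ denotes an
absolute constant whose value may change, and $\ee(x)=e^{2\pi ix}$.

\section{Binary weights and a Vandermonde argument}\label{sec:vandermonde}
Fix integers $s\ge5$ and $L,r\ge1$, and define
\[
 m=2^s-1,\qquad K=sL,\qquad Q=2^K,\qquad N=Q-1,\qquad M=N/m.
\]
Let $\alpha$ generate $\F_Q^*$ and let $\ind$ be the logarithm to the base
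$\alpha$. Our functions depend on $r$ \emph{blocks} $(x_i,y_i)\in\F_Q^2$, hence on
$2Kr$ binary variables. They also involve units $c_1,\dots,c_r$ of
$\Z_m=\Z/m\Z$, called the \emph{multipliers}.

The weight of a residue $a$ modulo $N$ is the weight of its representative in
$[0,N)$. Multiplication by $2$ rotates the $K$ digits, so the representatives of
$a,2a,\dots,2^{K-1}a$ have sum $N\wt(a)$. With $\psi(x)=\{x\}-\frac12$, this says
\begin{equation}\label{saw}
 \wt(a)-\frac K2=\sum_{p=0}^{K-1}\psi\Bigl(\frac{2^pa}{N}\Bigr).
\end{equation}

``Degree'' always means degree in the binary variables, also for functions with
values in $\F_Q$. We use three standard facts (see \cite{Book}).
\begin{enumerate}
\item[(D1)] If a function is written as a polynomial over $\F_Q$ with exponents in
$[0,N]$, its degree is the largest total weight of the exponents of a monomial.
\item[(D2)] Fixing variables does not raise the degree. Summing over an affine
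subspace of dimension $d$ in some of the variables gives either zero or a function
whose degree is smaller by at least $d$.
\item[(D3)] A nonzero function of degree $e$ in $n$ binary variables is nonzero
at $2^{n-e}$ points or more.
\end{enumerate}

\begin{definition}
A \emph{progression} consists of a nonempty set $I\subseteq\{1,\dots,r\}$ and
residues $a_i,b_i$ modulo $N$ for $i\in I$. Its \emph{excess} at $j\in\Z_m$ is
\begin{equation}\label{excess}
 X(j)=\sum_{i\in I}\bigl(\wt(a_i+jc_iM)+\wt(b_i-jc_iM)-K\bigr).
\end{equation}
\end{definition}

When $r=L=1$, the number of $j$ with $X(j)<0$ is the left side of \eqref{TD} with
$t=a_1+b_1$. For nonempty $I$, let $T_I$ be the group of points
$(x_i,y_i)_{i\in I}$ with all coordinates nonzero, and define on it
\[
 \theta_I=\sum_{i\in I}c_i\ind(x_i/y_i)\bmod m.
\]

\begin{lemma}[Vandermonde argument]\label{lem:bch}
Let $h$ be an $\F_Q$-valued function of the blocks in $I$ which is not identically
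zero on $T_I$. Suppose that $h$ vanishes at all points of $T_I$ where $\theta_I$
lies in a given set of $\ell$ consecutive residues. Then some progression satisfies
\[
 X(j)\le\deg h-K|I|
\]
for at least $\ell+1$ values of $j$.
\end{lemma}

\begin{proof}
On $T_I$ we may reduce exponents modulo $N$, and this raises no weight. Put
$\zeta=\alpha^M$ and
\[
 \mu=\prod_{i\in I}(x_i/y_i)^{c_iM}=\zeta^{\theta_I}.
\]
This is a character of $T_I$ of order $m$. Group the monomials of $h$ according
to their restrictions to $\ker\mu$. Since $\ker\mu$ has odd order, the sum of each
group is a linear combination of translates of $h$ by elements of $\ker\mu$. It
therefore vanishes on the same set of values of $\theta_I$.

Two monomials agree on $\ker\mu$ exactly when their quotient is a power of $\mu$.
Thus a nonzero group has the form $P(\mu)\prod x_i^{a_i}y_i^{b_i}$, where
$P(z)=\sum_{0\le j<m}p_jz^j\ne0$. The polynomial $P$ vanishes at $\ell$ consecutive
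powers of $\zeta$. If it had at most $\ell$ nonzero coefficients, they would solve
a nonsingular homogeneous Vandermonde system. So $p_j\ne0$ for at least $\ell+1$
values of $j$. Each of these gives a monomial of $h$ with total weight
$X(j)+K|I|$, and (D1) completes the proof.
\end{proof}

\section{The uniform weight inequality}\label{sec:second}
For $v\in\Z_m$ let $|v|$ be the distance from $v$ to the nearest multiple of $m$.
Put $\kappa(v)=1/|v|$ for $v\ne0$ and $\kappa(0)=1/m$. Define
\begin{equation}\label{Vdef}
 \Gamma(v)=\sum_{p=0}^{s-1}\kappa(2^pv),\qquad
 V=\sum_{v\in\Z_m}\Bigl(\sum_{i=1}^r\Gamma(v/c_i)\Bigr)^2 .
\end{equation}
The number $V$ depends on the multipliers, but not on any progression.

For real $\beta$, the values of $u\mapsto\psi(\beta+u/m)$ are a cyclic shift of
$(\delta+u)/m-\frac12$, $0\le u<m$, for some $\delta\in[0,1)$. Their mean has
absolute value at most $1/(2m)$. Their Fourier coefficient at $v\ne0$ has absolute
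value $1/(m|1-\ee(v/m)|)\le1/(4|v|)$. Hence, whatever $\beta$ is,
\begin{equation}\label{fourier}
 \Bigl|\frac1m\sum_{u\in\Z_m}\psi\Bigl(\beta+\frac um\Bigr)
 \ee\Bigl(-\frac{uv}m\Bigr)\Bigr|\le\kappa(v)\qquad(v\in\Z_m).
\end{equation}

\begin{theorem}[Uniform weight inequality]\label{thm:second}
On every progression, fewer than $m/4$ values of $j$ satisfy $X(j)<-4L\sqrt V$.
\end{theorem}

\begin{proof}
By \eqref{saw},
\begin{equation}\label{Xsaw}
 X(j)=\sum_{i\in I}\sum_{p=0}^{K-1}
 \Bigl\{\psi\Bigl(\frac{2^pa_i}N+\frac{2^pc_ij}m\Bigr)
 +\psi\Bigl(\frac{2^pb_i}N-\frac{2^pc_ij}m\Bigr)\Bigr\}.
\end{equation}
Since $2^s\equiv1\pmod m$, \eqref{fourier} bounds the Fourier coefficient of $X$ at
$v$ by $2L\sum_{i=1}^r\Gamma(v/c_i)$. By Parseval's identity the mean of $X^2$ is
at most $4L^2V$. Chebyshev's inequality gives the result.
\end{proof}

We shall use the elementary bound
\begin{equation}\label{phi}
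 d/\varphi(d)\le s+1\qquad(1\le d<2^s).
\end{equation}
It holds because $d$ has fewer than $s$ prime factors, so that
$\prod_{p\mid d}p/(p-1)\le\prod_{i=1}^s(i+1)/i$.

\begin{lemma}[Choice of multipliers]\label{lem:mult}
We have $\sum_v\Gamma(v)^2\le Cs$. Moreover, in time polynomial in $m$ and $r$ one
can find multipliers such that
\begin{equation}\label{Vbound}
 V\le C\Bigl(rs+\frac{r^2s^5}m\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho(p)=\sum_v\kappa(v)\kappa(2^pv)$. Then $\rho(p)=\rho(s-p)$ and
$\sum_v\Gamma(v)^2=s\sum_{p<s}\rho(p)$. Let $0\le p\le s/2$. If
$0<|v|\le2^{p/2}$, then $2^p|v|\le2^{3s/4}\le m/2$, so $|2^pv|=2^p|v|$. These $v$
contribute at most $C2^{-p}$ to $\rho(p)$. The residue $v=0$ contributes $m^{-2}$.
By the Cauchy--Schwarz inequality the remaining $v$ contribute at most
\[
 \Bigl(\sum_{|v|>2^{p/2}}\kappa(v)^2\Bigr)^{1/2}
 \Bigl(\sum_v\kappa(v)^2\Bigr)^{1/2}\le C2^{-p/4}.
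\]
Summing over $p$ proves the first assertion.

Now let $c$ be a uniformly random unit. If $v$ has additive order $d>1$, then $v/c$
is uniform on the $\varphi(d)$ elements of order $d$. These are nonzero multiples
of $m/d$, so their values of $\kappa$ have sum at most $Cds/m$. By \eqref{phi} the
mean of $\kappa(v/c)$ is at most $Cs^2/m$, and this is also true for $v=0$. Thus
the mean of $\Gamma(v/c)$ is at most $Cs^3/m$ for every $v$.

Since $\sum_v\Gamma(v)\le Cs^2$, it follows that for any $c_1,\dots,c_{i-1}$ there
is a unit $c_i$ with
\[
 \sum_v\Gamma(v/c_i)\sum_{i'<i}\Gamma(v/c_{i'})\le Crs^5/m .
\]
Choose the $c_i$ in turn, each time minimizing the left side by exhaustive search.
Expanding the square in \eqref{Vdef} gives \eqref{Vbound}.
\end{proof}

\section{An approximate median inequality}\label{sec:median}
When $m$ is a large power of the number of variables, we can control higher
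moments too. This brings us closer to \eqref{TD}. The present section is needed
only for Theorem~\ref{thm:main}(c).

\begin{theorem}[Approximate median inequality]\label{thm:median}
For every $\varepsilon>0$ there are positive integers $q$ and $A$ with the following
property. Let $n$ be large, and put $L=1$, $s=\lceil A\log_2n\rceil$ and
$r=\lfloor n/(2s)\rfloor$. Then in time polynomial in $n$ one can find multipliers
such that, on every progression,
\[
 \#\{j\in\Z_m:X(j)\le-\varepsilon\sqrt n\}\le\Bigl(\frac12-\frac1q\Bigr)m .
\]
\end{theorem}

\begin{proof}
For the moment let $q$ be arbitrary, and put $A=q(4q^2+5)$. Let
\[
 \mathcal B=\{2^pv\in\Z_m:0\le p<s,\ |v|\le n^2\},
\]
and let $\mathcal B_q$ be the set of sums of $q$ elements of $\mathcal B$. For large
$n$ we have $|\mathcal B_q|\le n^{3q}$.

We first show that each nonzero $w\in\mathcal B_q$ has large additive order $d$.
The $q$ exponents $p$ occurring in $w$ leave a cyclic gap of length at least $s/q$.
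After multiplying $w$ by a power of $2$, we may thus assume that they all lie in
$[0,s-s/q]$. Then $m/d\le|w|\le qn^22^{s-s/q}$. Hence $d\ge n^{4q^2+2}$ for large $n$.

Choose the multipliers one at a time so that there is no relation
\begin{equation}\label{norel}
 \sum_ic_iw_i=0\quad\text{with all }w_i\in\mathcal B_q
 \text{ and }1\le\#\{i:w_i\ne0\}\le q .
\end{equation}
When $c_i$ is chosen, at most $n^{4q^2}$ relations have their last nonzero term at
$i$. Each of them fixes $c_i$ modulo the order $d$ of $w_i$. By \eqref{phi} it
excludes a proportion at most $(s+1)/d$ of the units. So some unit survives, and
exhaustive search finds it in polynomial time.

Take any progression and write $X(j)=\sum_{i\in I}X_i(c_ij)$. By \eqref{Xsaw},
$X_i(u)$ is a sum of $2s$ functions $\psi(\beta\pm2^pu/m)$. In the Fourier expansion
of each of them, keep only the frequencies $2^pv$ with $0<|v|\le n^2$. Call the
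resulting real function $Y_i$. It has mean zero and its frequencies lie in
$\mathcal B$. With norms taken for the uniform probability measure,
\eqref{fourier} and Lemma~\ref{lem:mult} give
\[
 \|X_i-Y_i\|_2\le Cs/n,\qquad\|Y_i\|_\infty\le Cs^2,\qquad\|Y_i\|_2^2\le Cs .
\]
Therefore $Y(j)=\sum_{i\in I}Y_i(c_ij)$ satisfies $\|X-Y\|_2\le C$.

Expand a moment of $Y$ of order at most $q$ in Fourier series. By \eqref{norel}, a
term survives averaging over $j$ exactly when the frequencies belonging to each
separate block have sum zero. Thus the first $q$ moments of $Y$ are those of
$\sum_{i\in I}Y_i(u_i)$, where the $u_i$ are \emph{independent} and uniform in $\Z_m$.

Suppose now that no $q$ has the required property. Then there is a sequence of
counterexamples in which $q\to\infty$ and $n$ grows so fast that $s^2/\sqrt n\to0$.
Since $\sum_i\|Y_i\|_2^2\le Cn$, we may assume that
$n^{-1}\sum_i\|Y_i\|_2^2$ tends to a limit $\sigma^2\ge0$. The independent summands are
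centered and uniformly $o(\sqrt n)$, so each cumulant of $Y/\sqrt n$ of order at
least three tends to zero. By the method of moments $Y/\sqrt n$, and hence
$X/\sqrt n$, converges in law to $\sigma G$ with $G$ standard normal. Consequently
\[
 \limsup\Pr(X\le-\varepsilon\sqrt n)\le\Pr(\sigma G\le-\varepsilon)<\tfrac12 .
\]
This is a contradiction, since the probabilities on the left exceed $\frac12-\frac1q$.
\end{proof}

\section{Two families of bent functions}\label{sec:bent}
A \emph{line} is a one-dimensional $\F_Q$-subspace of $\F_Q^2$. Call a function
$\phi:\F_Q^2\to\mathbb C$ \emph{admissible} if it has a constant value $\phi_U$ on
$U\setminus\{0\}$ for each line $U$, and $\phi(0)=\sum_U\phi_U$. The next lemma is
Dillon's spread computation \cite{Dillon}, applied in each block. The same mechanism
underlies the bent partitions of \cite{AM}.

\begin{lemma}[Spread computation]\label{lem:spread}
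Let $f$ be a Boolean function of $r$ blocks. If $(-1)^f$ is a linear combination of
products $\prod_{i=1}^r\phi_i(x_i,y_i)$ of admissible functions, then $f$ is bent.
\end{lemma}

\begin{proof}
Take Fourier transforms with respect to the pairing $\Tr(xy'+x'y)$ on each block.
Every line is its own orthogonal complement, so $\widehat{1_U}=Q1_U$. An admissible
$\phi$ equals $\sum_U\phi_U1_U$, and hence $\widehat\phi=Q\phi$. The transform of
$(-1)^f$ is therefore $Q^r(-1)^f$.
\end{proof}

\subsection{Blocks of logarithmic length}
Let $L=1$, so that $K=s$ and $N=m$. Write $\langle a\rangle$ for the representative
of $a$ modulo $N$ in $[0,N)$. Define integers
\[
 \ell_i(x,y)=\begin{cases}
 \langle c_i\ind(x/y)\rangle,&xy\ne0,\\
 N,&x=0,\ y\ne0,\\
 0,&y=0,
 \end{cases}
\]
and put
\begin{equation}\label{f1}
 f_1=\text{the top bit of the $K$-bit number }
 \Bigl(\sum_{i=1}^r\ell_i(x_i,y_i)\Bigr)\bmod Q .
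\end{equation}
The logarithms are taken modulo $Q-1$ but are added modulo $Q$. This mismatch is
what makes $f_1$ exactly bent.

\subsection{Blocks of constant length}
The mismatch in \eqref{f1} accumulates over the blocks, and we can control it only
when $Q$ is larger than $r$. For blocks of constant length we use another device.

Let $L=2^s$. Then $M=\sum_{l<L}2^{sl}\equiv L\equiv1\pmod m$. Hence the subgroup
$\F_{2^s}^*=\langle\alpha^M\rangle$ contains exactly one element with each value of
$\ind$ modulo $m$. Call the $2^s+1$ lines with $x/y\in\F_{2^s}\cup\{\infty\}$
\emph{special} and the other lines \emph{ordinary}. The union $E$ of the special
lines is the zero set of the function
\[
 \Delta(x,y)=x^{2^s}y+xy^{2^s},
\]
which has degree $2$. Put $\lambda(x,y)=\ind(x/y)\bmod m$ outside $E$, and
$\lambda=0$ on $E$.

Each value of $\lambda$ is taken on $M-1$ ordinary lines, and $M-1$ is even. Choose
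a Boolean function $\beta$ on $\F_Q^2$ which is constant on each punctured line
and satisfies the following conditions.
\begin{enumerate}
\item[(i)] For each value of $\lambda$, it equals $1$ on exactly half of the ordinary
lines with that value.
\item[(ii)] It equals $1$ on exactly $2^{s-1}$ of the special lines.
\item[(iii)] It vanishes on the line $y=0$, including the origin.
\end{enumerate}
Let $g$ be the indicator of $\{(m+1)/2,\dots,m-1\}$ in $\Z_m$, and put
\begin{equation}\label{f2}
 f_2=\sum_{i=1}^r\beta(x_i,y_i)+g\Bigl(\sum_{i=1}^rc_i\lambda(x_i,y_i)\Bigr)\pmod2 .
\end{equation}

\begin{theorem}[Bentness]\label{thm:bent}
For any multipliers, $f_1$ and $f_2$ are bent. Both vanish on the subspace
$y_1=\dots=y_r=0$.
\end{theorem}

\begin{proof}
The top bit is a balanced function on $\Z_Q$. So $(-1)^{f_1}$ is a linear
combination of the products $\prod_i\chi(\ell_i)$ over the nontrivial characters
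$\chi$ of $\Z_Q$. On the $Q$ lines other than $y=0$, the label $\ell_i$ takes each
value once. The sum of $\chi(\ell_i)$ over all lines is thus $\chi(0)$, which is its
value at the origin. Hence $\chi(\ell_i)$ is admissible.

Similarly $(-1)^{f_2}$ is a linear combination of the products
$\prod_i(-1)^{\beta}\chi(c_i\lambda)$ over all characters $\chi$ of $\Z_m$. In the
sum of one factor over the lines, the ordinary lines contribute $0$ by (i) and the
special lines contribute $1$ by (ii). By (iii) the value at the origin is also $1$.
Lemma~\ref{lem:spread} now applies to both functions. The last assertion is
immediate from the definitions.
\end{proof}

\section{From the weight inequalities to algebraic immunity}\label{sec:immunity}
An annihilator may be supported where some logarithms are undefined. In both proofs
below we freeze the blocks responsible for this. Each frozen block lowers the degree
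by about $K$, which compensates for its removal.

\begin{theorem}[Immunity of the first family]\label{thm:f1}
Let $r\le Q/4$ and $e=\AI(f_1)<Kr$. Then some progression has $X(j)\le e-Kr$ for
more than $(\frac12-\frac rQ)m$ values of $j$.
\end{theorem}

\begin{proof}
Let $h\ne0$ have degree $e$ and vanish on $f_1^{-1}(\tau)$, where $\tau\in\{0,1\}$.
Choose a point $w$ with $h(w)\ne0$ at which as few as possible of the $2r$ field
coordinates are zero. Let $Z$ be the set of its zero coordinates, and let $I$ be the
set of blocks having no coordinate in $Z$.

Sum $h$ over all values of the coordinates in $Z$. Then fix the remaining
coordinates of the blocks outside $I$ as in $w$. Call the result $h'$. On $T_I$, the
minimality of $Z$ shows that only the term in which all coordinates in $Z$ vanish
can contribute. So on $T_I$ the function $h'$ is just $h$ with the other blocks
frozen at $w$, and it is not identically zero. Since $|Z|\ge r-|I|$, (D2) gives
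\begin{equation}\label{deg1}
 \deg h'-K|I|\le e-Kr .
\end{equation}
The right side is negative, so $I$ is nonempty.

On $T_I$, write the sum in \eqref{f1} as $S_0+S$, where $S_0$ is constant and
$S=\sum_{i\in I}\ell_i$. Then $S\equiv\theta_I\pmod N$ and $0\le S<rN$. Therefore
\[
 \frac{S_0+S}Q\equiv\frac{S_0}Q+\frac{\theta_I}N-\frac S{NQ}\pmod1,
 \qquad 0\le\frac S{NQ}<\frac rQ .
\]
It follows that $f_1=\tau$, and so $h'=0$, whenever the fractional part of
$S_0/Q+\theta_I/N$ lies in $[\frac\tau2+\frac rQ,\frac{\tau+1}2)$. This holds for
at least $\lfloor(\frac12-\frac rQ)N\rfloor$ consecutive residues $\theta_I$. Since
$N=m$, Lemma~\ref{lem:bch} and \eqref{deg1} finish the proof.
\end{proof}

\begin{theorem}[Immunity of the second family]\label{thm:f2}
We have
\[
 \AI(f_2)\ge Kr-2K-(s+1)r-4L\sqrt V .
\]
\end{theorem}

\begin{proof}
Let $h\ne0$ have degree $e$ and vanish on a level set of $f_2$. The function
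$B=\sum_i\beta(x_i,y_i)$ has degree at most $2K$. One of $hB$ and $h(1+B)$ is
nonzero; call it $h_0$. Then $\deg h_0\le e+2K$, and $h_0$ vanishes on a level set
of $g(\sum_ic_i\lambda(x_i,y_i))$.

We define nonzero functions $h_1,\dots,h_r$ and a set $I$ as follows. If
$h_{i-1}\Delta(x_i,y_i)\ne0$, let $h_i$ be this product and put $i$ in $I$. The
degree rises by at most $2$.

Otherwise the projection $S$ of the support of $h_{i-1}$ to block $i$ lies in $E$,
so $|S|\le2^{K+s+1}$. As long as $S$ has two points, cut it by a binary affine
hyperplane which separates them and keep the smaller part. This produces an affine
subspace of the block which has dimension at least $K-s-1$ and meets the original
$S$ in exactly one point. Let $h_i$ be the sum of $h_{i-1}$ over this subspace. It
equals $h_{i-1}$ with block $i$ frozen at that point, so it is nonzero. By (D2) the
degree falls by at least $K-s-1$.

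At the end we have
\begin{equation}\label{deg2}
 \deg h_r-K|I|\le e+2K+2|I|-(K-s-1)(r-|I|)-K|I|\le e-Kr+2K+(s+1)r .
\end{equation}
If $I$ is empty, the left side is zero and the theorem follows.

Suppose $I$ is nonempty. The function $h_r$ is $\prod_{i\in I}\Delta(x_i,y_i)$ times
$h_0$, with the other blocks frozen at points where $\lambda=0$. It vanishes when
some block in $I$ lies in $E$, so its support is contained in $T_I$. At all other
points the argument of $g$ equals $\theta_I$. Thus $h_r$ vanishes on $T_I$ for at
least $(m-1)/2$ consecutive values of $\theta_I$. By Lemma~\ref{lem:bch} and
Theorem~\ref{thm:second}, the left side of \eqref{deg2} is at least $-4L\sqrt V$.
\end{proof}

\section{Deduction of the main theorem}\label{sec:deduction}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\varepsilon>0$. For every sufficiently large even $n$ there are bent functions
$f$ in $n$ variables of each of the following kinds.
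\begin{enumerate}
\item[(a)] $\AI(f)\ge(\frac12-\varepsilon)n$, and $f$ has a circuit of size
$O_\varepsilon(n)$ and depth $O_\varepsilon(\log n)$.
\item[(b)] $\AI(f)\ge\frac n2-C\sqrt n$, and $f$ has a circuit of size
$n(\log n)^{O(1)}$ and depth $(\log n)^{O(1)}$.
\item[(c)] $\AI(f)\ge\frac n2-\varepsilon\sqrt n$, and $f$ has a circuit of size
$n^{O_\varepsilon(1)}$.
\end{enumerate}
In each case the circuit can be constructed deterministically in time polynomial
in $n$.
\end{theorem}

\begin{proof}
Once $K$ is chosen, put $r=\lfloor n/(2K)\rfloor$, so that $Kr>n/2-K$. We add an inner
product function on the $n-2Kr$ unused variables. This preserves bentness. It does
not lower the immunity, because an annihilator can be restricted to a value of the
new variables at which it is not identically zero.

(a) Fix $s$ and use $f_2$, with the multipliers of Lemma~\ref{lem:mult}. Since
$rsL\le n/2$ and $L=2^s$, we have
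\[
 (s+1)r\le2^{-s}n,\qquad L\sqrt V\le C\sqrt{Ln}+Cs^{3/2}2^{-s/2}n .
\]
Theorem~\ref{thm:f2} gives $\AI(f)\ge(\frac12-Cs^{3/2}2^{-s/2})n-O_s(\sqrt n)$. This
proves the bound when $s$ is large in terms of $\varepsilon$. The values
$\beta(x_i,y_i)$ and $c_i\lambda(x_i,y_i)$ have circuits of constant size, and the two
sums in \eqref{f2} are computed by binary trees.

(b) Use $f_1$, with the least $s$ such that $m\ge n(\log_2n)^3$ and with the
multipliers of Lemma~\ref{lem:mult}. Then $r\le Q/4$, and \eqref{Vbound} gives
$V\le Cn$. Theorems~\ref{thm:f1} and~\ref{thm:second} yield
\[
 \AI(f)\ge Kr-4\sqrt V\ge n/2-C\sqrt n .
\]
To evaluate $f_1$ we need $2r$ entries of a single logarithm table of length $N$, and
we look them all up together. Sort the queries along with the table entries by a
sorting network \cite{Batcher}, copy each entry to the queries following it by a
parallel prefix computation, and sort back. This takes $(Q+r)s^{O(1)}$ gates in depth
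$s^{O(1)}$. What remains is $O(r)$ arithmetic operations on $s$-bit numbers, arranged
in a tree.

(c) Use $f_1$, with the parameters and multipliers given by
Theorem~\ref{thm:median} for $\varepsilon/2$. For large $n$ we have
$r/Q\le\min(\frac14,\frac1q)$. Theorem~\ref{thm:f1} then shows that
$\AI(f)>Kr-\frac\varepsilon2\sqrt n$, which exceeds $\frac n2-\varepsilon\sqrt n$
for large $n$. The logarithm table has polynomial length.
\end{proof}

Dobbertin's method \cite{Dobbertin} turns these functions into balanced ones at
almost no cost.

\begin{corollary}[Balanced functions]\label{cor:balanced}
Theorem~\ref{thm:main} remains true if ``bent'' is replaced by ``balanced, of degree
$n-1$, and of nonlinearity at least $2^{n-1}-2^{n/2-1}-2^{n/4}-2$''.
\end{corollary}

\begin{proof}
Put $k=n/2$. By Theorem~\ref{thm:bent} we may write the variables of our bent
function $f$ as $(x,y)\in\F_2^k\times\F_2^k$, in such a way that $f=0$ on $U=\{y=0\}$.
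Poisson summation gives $\sum_{\xi\in U^\perp}W_f(\xi)=2^{2k}$, so $W_f=2^k$ on $U^\perp$.

Take the sum of one or two of the $x$-variables and an inner product function on the
others. This function is balanced, and its Walsh coefficients have absolute value at
most $2^{k/2+1}$. Exchange one value $0$ with one value $1$. The result $u(x)$ is
balanced, has degree $k-1$, and satisfies $|W_u|\le2^{k/2+1}+4$.

Let $f'=f+1_Uu$, which costs $O(n)$ more gates. Since $\deg f\le k$, the degree of
$f'$ is $n-1$. The identity
\[
 W_{f'}(\xi)=W_f(\xi)-2^k1_{U^\perp}(\xi)+W_u(\xi|_U)
\]
gives both balancedness and the bound on the nonlinearity.

Finally, let $h\ne0$ have degree less than $k$ and vanish on a level set of $f'$. By
(D3) it is not supported in $U$, so $hy_l\ne0$ for some binary coordinate $y_l$. This
product vanishes on a level set of $f$. Hence $\AI(f')\ge\AI(f)-1$, and the loss is
absorbed by adjusting $\varepsilon$ and $C$.
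\end{proof}

\begin{remark}\label{rem:MM}
A standard dimension count shows why we had to leave the Maiorana--McFarland class.
Let $f=x\cdot\pi(y)+g(y)$ with $x,y\in\F_2^k$, and put
$e=\lceil k/2+\sqrt{k\ln k}\rceil$. By Hoeffding's inequality at most $2^k/k^2$
monomials in $y$ have degree above $e$. So for large $k$ there is a nonzero $h(y)$ such
that $h$, $hg$ and $h\pi_1,\dots,h\pi_k$ all have degree at most $e$. Either $hf=0$, or
$hf$ is a nonzero function of degree at most $e+1$ vanishing on $f^{-1}(0)$. Thus
$\AI(f)\le n/4+O(\sqrt{n\log n})$.
\end{remark}

\section{Power functions and bent monomials}\label{sec:monomials}
We finish by showing that logarithms can be avoided altogether, even among functions
of the single quotient $x/y$, if a larger error term is allowed. In this section
$K=k$ and $N=2^k-1$, and $x/0$ means $0$.

Nawaz, Gong and Gupta \cite{NGG} proved that $\Tr(\gamma x^t)$ has immunity $O(\sqrt k)$
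when $t$ has a bounded number of runs of ones. Feng and Gong \cite{FG} found the exact
value $\lceil2\sqrt k\rceil-2$ for $\Tr(x^{-1})$. A typical exponent behaves very
differently.

\begin{theorem}[Typical monomials]\label{thm:mono}
For all but $O(N/k^3)$ residues $t$ modulo $N$, and for every $\gamma\in\F_{2^k}^*$,
\[
 \AI\bigl(\Tr(\gamma x^t)\bigr)\ge\frac k2-Ck^{3/4}\log^2k,\qquad
 \AI\bigl(\Tr(\gamma(x/y)^t)\bigr)\ge k-Ck^{3/4}\log^2k .
\]
\end{theorem}

By \eqref{phi} the conclusion holds for almost all units $t$. For these the second
function is bent by Lemma~\ref{lem:spread}, and it is evaluated with $O(k)$ field
multiplications.

Call $(\xi_0,\dots,\xi_{k-1})$ a \emph{difference list} if each $\xi_i$ is either
$2^i$ or $2^i-2^j$ with $0\le j<k$ and $j\ne i$. The next lemma is proved in the manner
of the Johnson bound of coding theory.

\begin{lemma}[Difference lists]\label{lem:list}
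Let $D=Ck^{3/4}\log^2k$ with $C$ large enough. All but $O(N/k^3)$ residues $t$ have the
following property. For every difference list, every residue $a$ and either choice of
sign, fewer than $k/2$ indices $i$ satisfy $\wt(a\pm\xi_it)\le k/2-D$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. Modulo $N$, the word of $\xi_i$ is a single cyclic
run of ones whose top digit is at position $i$ or $i-1$. So a residue occurs at most
twice in a difference list.

If $\xi_i\not\equiv\xi_{i'}$ and $1\le v\le k$, then $\eta=v(\xi_i-\xi_{i'})\not\equiv0$.
Indeed, $\xi_i-\xi_{i'}$ involves at most four powers of $2$. After a rotation it is
therefore represented by a nonzero integer of absolute value at most
$4\cdot2^{3k/4}<N/k$. Over all lists, at most $k^5$ such residues $\eta$ occur.

For each of them put $S_\eta(t)=\sum_{p<k}\ee(2^p\eta t/N)$, and let the $k$ digits of $t$
be independent and uniform. The mean of $S_\eta$ is $k2^{-k}$. Changing one digit of $t$
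changes $S_\eta$ by at most $2\pi\sum_p\|2^p\eta/N\|$, where $\|\cdot\|$ is the distance
to the nearest integer. This is at most $C\log k$, because $\eta$ is a signed sum of
$O(\log k)$ powers of $2$ and $\sum_{p<k}2^p/N=1$. By the bounded differences
inequality \cite{McD}, with probability $1-O(k^{-3})$ we have
\begin{equation}\label{Seta}
 |S_\eta(t)|\le C\sqrt k\,\log^{3/2}k\qquad\text{for all these }\eta .
\end{equation}

Fix $t$ satisfying \eqref{Seta}. Since $-t$ satisfies it too, we need only treat the
plus sign. Suppose that a set $J$ of $R\ge k/2$ indices has $\wt(a+\xi_it)\le k/2-D$.
The inequalities of Koksma and Erd\H os--Tur\'an \cite{KN} give, for any real numbers
$z_i$,
\[
 \Bigl|\sum_{i\in J}\psi(z_i)\Bigr|\le C\frac Rk
 +C\sum_{v=1}^k\frac1v\Bigl|\sum_{i\in J}\ee(vz_i)\Bigr| .
\]
Apply this with $z_i=2^p(a+\xi_it)/N$ and sum over $p$. By \eqref{saw},
\[
 RD\le CR+C\sum_{v=1}^k\frac1v\sum_{p<k}\Bigl|\sum_{i\in J}\ee(v2^p\xi_it/N)\Bigr| .
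\]
By the Cauchy--Schwarz inequality and \eqref{Seta}, each sum over $p$ is at most
\[
 \sqrt k\,\bigl(2Rk+CR^2\sqrt k\log^{3/2}k\bigr)^{1/2}\le CRk^{3/4}\log^{3/4}k .
\]
Thus $D=O(k^{3/4}\log^{7/4}k)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $t$ be as in Lemma~\ref{lem:list}. Suppose that a nonzero function
$P(z)=\sum_{a\bmod N}p_az^a$ satisfies
\begin{equation}\label{ann}
 P(z)\bigl(\Tr(\gamma z^t)+\tau\bigr)=0\qquad(z\in\F_{2^k}^*)
\end{equation}
for some $\tau\in\F_2$. Fix $a$ with $p_a\ne0$. For each $i$, the term
$p_a\gamma^{2^i}z^{a+2^it}$ in \eqref{ann} must meet another nonzero term with the same
exponent. Hence there is a difference list such that
\begin{equation}\label{closed}
 p_{a+\xi_it}\ne0\qquad(0\le i<k).
\end{equation}

Let $h\ne0$ have degree $e<k$ and vanish on a level set of $\Tr(\gamma x^t)$. By (D3) its
restriction $P$ to $\F_{2^k}^*$ is nonzero. All exponents in \eqref{closed} then have
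weight at most $e$, and Lemma~\ref{lem:list} gives $e>k/2-D$.

Now let $h\ne0$ have degree $e<k$ and vanish on a level set of $\Tr(\gamma(x/y)^t)$. The two
axes contain only $2^{k+1}-1$ points, so by (D3) $h$ is not identically zero on
$\{xy\ne0\}$. As in Lemma~\ref{lem:bch}, some nonzero group of its monomials has the form
$y^bP(x/y)$ with $P$ satisfying \eqref{ann}. By \eqref{closed},
\[
 \wt(a+\xi_it)+\wt(b-a-\xi_it)\le e\qquad(0\le i<k).
\]
One of the two summands is at most $e/2$ for at least $k/2$ indices. Lemma~\ref{lem:list}
gives $e/2>k/2-D$.
\end{proof}

\end{document}
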